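\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ho}{\mathrm{H}}
\newcommand{\tho}{\tilde{\mathrm{H}}}
\newcommand{\co}{\mathrm{C}}
\newcommand{\hell}{\mathrm{h}}

\title{An Elementary Proof of the Projection Theorem \\ for Leray Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L(X)$ denote the rational Leray number of a simplicial complex $X$.
Kalai and Meshulam proved that if a simplicial projection $\pi$ is at
most $r$-to-one on $X$, then
$$L(\pi(X)) \leq rL(X)+r-1 .$$
Their argument uses two spectral sequences. We give a short
self-contained proof that needs only long exact sequences and the
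K\"unneth formula for chain complexes. Its main step comes down to the
fact that a composition of two injective maps is injective.
\end{abstract}

\section{Introduction}

The \emph{Helly number} $\hell(\cg)$ of a family of sets $\cg$ is the
least $h \geq 1$ such that every finite subfamily with no common point
contains at most $h$ sets with no common point. By Helly's theorem,
$\hell(\cg) \leq d+1$ if $\cg$ consists of convex sets in $\R^d$. Call
$\cg$ an \emph{$(\cf,r)$-family} if each intersection of finitely many
of its members is a disjoint union of at most $r$ members of $\cf$.
Amenta \cite{A96} showed that $\hell(\cg) \leq r(d+1)$ when $\cf$
consists of the compact convex sets in $\R^d$, as Gr\"unbaum and Motzkin
\cite{GM61} had conjectured (see also \cite{EN09}). Kalai and Meshulam
\cite{KM08} derived a topological version of this bound from an
inequality for simplicial complexes, which is the subject of this note.

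Throughout, complexes are finite and homology is rational. We write
$X[S]$ for the subcomplex of $X$ induced on a set of vertices $S$. The
\emph{Leray number} $L(X)$ is the least $d \geq 0$ for which
$\tho_i(X[S])=0$ whenever $i \geq d$ and $S$ is a set of vertices.

Let $X$ be a nonempty complex whose vertex set is partitioned into
classes $V_1,\ldots,V_m$, so that no face has two vertices in one class.
Sending $V_i$ to $i$ defines a simplicial map $\pi$ from $X$ to the
simplex $\Delta_{m-1}$ on $[m]=\{1,\ldots,m\}$. Let $r(X,\pi)$ be the
largest number of points of $|X|$ with a common image.

\begin{theorem}[Kalai and Meshulam \cite{KM08}]
\label{main}
If $Y=\pi(X)$ and $r=r(X,\pi)$, then
$$L(Y) \leq rL(X)+r-1 .$$
\end{theorem}

\noindent\textbf{Example} (\cite{KM08})\textbf{:}
Let $d \geq 1$ and split $[m]$ into $r$ blocks of size $d+1$. For each
block take the complex of all subsets of $[m]$ that do not contain it,
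and let $X$ be the disjoint union of these $r$ complexes. Here $L(X)=d$
and $Y=\partial\Delta_{m-1}$, so $L(Y)=rd+r-1$ and the bound is sharp.
\medskip

By a \emph{good cover} in $\R^d$ we mean a finite family of compact
subsets of $\R^d$ in which every nonempty subfamily has empty or
contractible intersection. Theorem \ref{main} has the following
geometric consequence.

\begin{theorem}[Kalai and Meshulam \cite{KM08}]
\label{helly}
If $\cf$ is a good cover in $\R^d$ and $\cg$ is an $(\cf,r)$-family,
then $\hell(\cg) \leq r(d+1)$.
\end{theorem}

The proof of Theorem \ref{main} in \cite{KM08} has two parts. The
spectral sequence of Goryunov and Mond \cite{GoMo93} reduces the problem
to the multiple point sets of $\pi$. A second spectral sequence, built
from products of dual cells in barycentric subdivisions, then shows that
these sets have no homology in high dimensions. Colin de Verdi\`ere,
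Ginot and Goaoc \cite{CGG14} extended this method to simplicial posets;
see \cite{PP26} for a recent survey. Cisneros-Molina and Mond
\cite{CM19} gave a simpler construction of the first spectral sequence,
by resolving the simplicial chains of the image.

We keep the division into two parts, but work only with vector spaces
indexed by the subsets of $[m]$. The first part then amounts to the
acyclicity of a simplex; it is the resolution of \cite{CM19} written
with exterior powers. Our contribution is in the second part, where the
dual cells and their spectral sequence are replaced by one observation:
\emph{tying two vertices together does not increase the Leray number}
(Lemma \ref{tie}).

Section \ref{s:res} sets up the resolution. Section \ref{s:ten} shows
that Leray numbers are subadditive under tensor products, and completes
the proof of Theorem \ref{main}. Section \ref{s:helly} recalls how
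Theorem \ref{helly} follows.

\section{The Exterior Power Resolution}
\label{s:res}

We use the standard language of coefficient systems. A \emph{system} $A$
on a finite set $U$ consists of a $\Q$-vector space $A(\sigma)$ for each
$\sigma \subset U$, including $\sigma=\emptyset$, and of linear
\emph{restriction} maps $A(\sigma) \to A(\tau)$, $a \mapsto a|_\tau$,
for $\tau \subset \sigma$. These must satisfy $a|_\sigma=a$ and
$(a|_\tau)|_\eta=a|_\eta$. A map of systems is a family of linear maps
that commute with the restrictions. Images, exactness, tensor products
and exterior powers are understood separately at each $\sigma$. For
example, $(A \otimes B)(\sigma)=A(\sigma) \otimes B(\sigma)$.

For $S \subset U$ let
$$\co_j(S;A)=\bigoplus_{\sigma \subset S,\ |\sigma|=j} A(\sigma) .$$
As with oriented simplices, we write an element of the summand
$\sigma=\{v_1,\ldots,v_j\}$ as $a[v_1,\ldots,v_j]$, where the bracket is
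alternating, and put
$$\partial\bigl(a[v_1,\ldots,v_j]\bigr)=
\sum_{t=1}^j (-1)^{t-1}\, a|_{\sigma-v_t}\,
[v_1,\ldots,\widehat{v_t},\ldots,v_j] .$$
Denote the homology of this complex by $\ho_j(S;A)$. A short exact
sequence of systems gives a short exact sequence of such complexes, and
hence a long exact sequence in homology. Define
$$L(A)=\min\{d \geq 0 : \ho_j(S;A)=0
\text{ for all } j>d \text{ and all } S \subset U\} .$$

The projection $\pi:X \to Y$ gives two systems on $[m]$. Let $X_\sigma$
be the set of faces $\xi \in X$ with $\pi(\xi)=\sigma$, so that
$X_\emptyset=\{\emptyset\}$. An interior point of a nonempty face
$\sigma \in Y$ has one preimage in the interior of each
$\xi \in X_\sigma$. Thus $1 \leq |X_\sigma| \leq r$ for all
$\sigma \in Y$, where $r=r(X,\pi)$.
\begin{itemize}
\item $P(\sigma)$ is the vector space with basis $X_\sigma$, and
$\xi|_\tau$ is the unique face of $\xi$ that lies over $\tau$.
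\item $Q(\sigma)$ is $\Q$ for $\sigma \in Y$ and $0$ otherwise. The
restrictions between nonzero spaces are the identity.
\end{itemize}
The chain complexes of $P$ and $Q$ are ordinary augmented simplicial
chain complexes, graded by cardinality instead of dimension. Hence
$$\ho_j(S;P)=\tho_{j-1}\bigl(X[\cup_{i \in S}V_i]\bigr), \qquad
\ho_j(S;Q)=\tho_{j-1}\bigl(Y[S]\bigr),$$
and therefore
\begin{equation}
\label{compare}
L(P) \leq L(X), \qquad L(Q)=L(Y) .
\end{equation}

\begin{proposition}[cf.\ {\cite[Theorem 2.4]{CM19}}]
\label{res}
There is an exact sequence of systems
$$0 \to \Lambda^r P \xrightarrow{\ \delta\ } \cdots
\xrightarrow{\ \delta\ } \Lambda^2 P \xrightarrow{\ \delta\ } P
\xrightarrow{\ \delta\ } Q \to 0 .$$
\end{proposition}

\begin{proof}
At $\sigma \notin Y$ all terms are zero. For $\sigma \in Y$ and
$\xi_1,\ldots,\xi_k \in X_\sigma$ let
$$\delta(\xi_1 \wedge \cdots \wedge \xi_k)=\sum_{t=1}^k (-1)^{t-1}\,
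\xi_1 \wedge \cdots \wedge \widehat{\xi_t} \wedge \cdots \wedge \xi_k ,$$
the empty product being $1 \in Q(\sigma)$. The sequence at $\sigma$ is
then the augmented chain complex of the simplex with vertex set
$X_\sigma$, which is exact. The formula is valid also when two of the
$\xi_t$ coincide, since both sides then vanish. As restrictions take
basis elements to basis elements, they commute with $\delta$.
\end{proof}

\section{Leray Numbers of Tensor Products}
\label{s:ten}

The terms of the resolution are controlled by the following inequality.

\begin{proposition}
\label{tensor}
Any two systems $A,B$ on $U$ satisfy $L(A \otimes B) \leq L(A)+L(B)$.
\end{proposition}

We prepare for the proof by expressing the Leray condition through
injectivity. The \emph{link} of $v \in U$ in $A$ is the system $A_v$ on
$U-v$ given by $A_v(\sigma)=A(\sigma \cup v)$. For $S \subset U-v$, the
restrictions $A(\sigma \cup v) \to A(\sigma)$ induce maps
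$$\rho_v:\ho_j(S;A_v) \to \ho_j(S;A) .$$
The quotient $\co_*(S \cup v;A)/\co_*(S;A)$ is spanned by the chains
$a[v,v_1,\ldots,v_j]$. Omitting $v$ identifies it with
$\co_{*-1}(S;A_v)$, up to the sign of $\partial$, and the connecting
homomorphism is $\rho_v$. We obtain the usual exact sequence of a link
and a deletion (compare \cite[Section 3]{KM06}):
\begin{multline}
\label{les}
\cdots \to \ho_{j+1}(S;A) \to \ho_{j+1}(S \cup v;A) \\
\to \ho_j(S;A_v) \xrightarrow{\ \rho_v\ } \ho_j(S;A) \to \cdots
\end{multline}

\begin{lemma}
\label{inj}
Fix $v \in U$ and $d \geq 0$. Then $L(A) \leq d$ if and only if, for all
$S \subset U-v$,
\begin{itemize}
\item[(i)] $\ho_j(S;A)=0$ for $j>d$, and
\item[(ii)] $\rho_v:\ho_j(S;A_v) \to \ho_j(S;A)$ is injective for
$j \geq d$.
\end{itemize}
In this case also $L(A_v) \leq d$.
\end{lemma}

\begin{proof}
Condition (i) is the required vanishing for the sets that avoid $v$.
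Given (i), the sequence (\ref{les}) identifies $\ho_{j+1}(S \cup v;A)$
with the kernel of $\rho_v$ for every $j \geq d$. So (ii) is the
required vanishing for the sets that contain $v$. Finally, (i) and (ii)
together give $\ho_j(S;A_v)=0$ for $j>d$.
\end{proof}

Let $u,v$ be distinct elements of $U$. \emph{Tying $u$ to $v$} turns $A$
into the following system $A'$ on $U-u$, whose restrictions are those
of $A$:
$$A'(\sigma)=
\begin{cases}
A(\sigma \cup u) & \text{if } v \in \sigma, \\
A(\sigma) & \text{if } v \notin \sigma .
\end{cases}$$

\begin{lemma}
\label{tie}
$L(A') \leq L(A)$.
\end{lemma}

\begin{proof}
Let $d=L(A)$. We check (i) and (ii) for $A'$ at $v$. Let
$S \subset U-\{u,v\}$. Then $\ho_j(S;A')=\ho_j(S;A)$, which gives (i).
Moreover $(A')_v=(A_u)_v$, and the map in (ii) is the composition
$$\ho_j\bigl(S;(A_u)_v\bigr) \xrightarrow{\ \rho_v\ } \ho_j(S;A_u)
\xrightarrow{\ \rho_u\ } \ho_j(S;A) .$$
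Let $j \geq d$. Lemma \ref{inj} for $A$ at $u$ shows that the second map
is injective and that $L(A_u) \leq d$. The same lemma for $A_u$ at $v$
shows that the first map is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tensor}]
Let $\bar U=\{\bar v: v \in U\}$ be a disjoint copy of $U$, and define
the \emph{join} $J$ of $A$ and $B$ on $U \cup \bar U$ by
$J(\sigma \cup \bar\tau)=A(\sigma) \otimes B(\tau)$. For all
$S,T \subset U$, concatenating brackets gives an isomorphism of chain
complexes
$$\co_*(S;A) \otimes \co_*(T;B) \cong \co_*(S \cup \bar T;J) .$$
Hence $L(J) \leq L(A)+L(B)$ by the K\"unneth formula. Now tie $\bar v$
to $v$ for each $v \in U$ in turn. The resulting system is
$\sigma \mapsto J(\sigma \cup \bar\sigma)$, which is $A \otimes B$. By
Lemma \ref{tie}, $L(A \otimes B) \leq L(J)$.
\end{proof}

\noindent\textbf{Remark:}
For systems of the form $P$, Proposition \ref{tensor} yields the
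vanishing theorem for multiple point sets \cite[Proposition 3.1]{KM08}.
For systems of the form $Q$, it is the inequality
$L(Y_1 \cap Y_2) \leq L(Y_1)+L(Y_2)$ of \cite{KM06}; see Herzog
\cite{H07} for an approach to the latter through free resolutions.
Passing from $J$ to $A \otimes B$ is in the spirit of the classical
reduction to the diagonal.

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=L(X)$. The quotient map $P^{\otimes k} \to \Lambda^k P$ is split
by the map of systems
$$a_1 \wedge \cdots \wedge a_k \mapsto \frac{1}{k!}\sum_{g \in S_k}
\operatorname{sign}(g)\, a_{g(1)} \otimes \cdots \otimes a_{g(k)} .$$
So $\Lambda^k P$ is a direct summand of $P^{\otimes k}$, and Proposition
\ref{tensor} together with (\ref{compare}) gives
\begin{equation}
\label{wedge}
L(\Lambda^k P) \leq L(P^{\otimes k}) \leq kd \leq rd
\qquad (1 \leq k \leq r) .
\end{equation}
Let $K_k=\delta(\Lambda^k P)$ for $1 \leq k \leq r$, and let
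$K_{r+1}=0$. By Proposition \ref{res}, $K_1=Q$ and there are short exact
sequences
$$0 \to K_{k+1} \to \Lambda^k P \to K_k \to 0
\qquad (1 \leq k \leq r) .$$
Let $S \subset [m]$. By (\ref{wedge}), the connecting map
$\ho_i(S;K_k) \to \ho_{i-1}(S;K_{k+1})$ is injective whenever $i>rd$.
If $j>rd+r-1$, this applies to each of $i=j,j-1,\ldots,j-r+1$, and so
$$\ho_j(S;Q) \hookrightarrow \ho_{j-1}(S;K_2) \hookrightarrow \cdots
\hookrightarrow \ho_{j-r}(S;K_{r+1})=0 .$$
Therefore $L(Y)=L(Q) \leq rd+r-1$.
\end{proof}

\noindent\textbf{Remark:}
The choice of $\Q$ mattered only in dividing by $k!$ for $k \leq r$. The
proof is thus valid over every field of characteristic zero or greater
than $r$.

\section{The Topological Amenta Theorem}
\label{s:helly}

For completeness we include the deduction of Theorem \ref{helly}, which
follows \cite[Section 4]{KM08}. The \emph{nerve} of an indexed family of
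sets is the complex formed by the sets of indices whose members have a
common point. We use the classical fact that the nerve of a good cover
in $\R^d$, $d \geq 1$, with repetitions allowed, has Leray number at
most $d$. Indeed, by Leray's theorem for closed covers
\cite[II.5.2]{G58}, the nerve of any subfamily has the \v{C}ech
cohomology of its union. By Alexander duality, the \v{C}ech cohomology
of a compact subset of $\R^d$ vanishes in degrees $d$ and higher.

\begin{proof}[Proof of Theorem \ref{helly}]
Let $\{G_1,\ldots,G_m\} \subset \cg$ be a minimal subfamily with no
common point. We must show that $m \leq r(d+1)$, and may assume that
$m \geq 2$. Let $V_i$ be the set of connected components of $G_i$, each
labelled by $i$, and let $X$ be the nerve of $V_1 \cup \cdots \cup V_m$.
These components belong to $\cf$, so $L(X) \leq d$. The faces of $X$
over a nonempty $\sigma \subset [m]$ correspond to pairwise disjoint
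compact connected sets with union $\bigcap_{i \in \sigma} G_i$, that is,
to the components of this intersection. Hence $r(X,\pi) \leq r$, and
$\pi(X)=\partial\Delta_{m-1}$ by minimality. Theorem \ref{main} now
gives $m-1=L(\partial\Delta_{m-1}) \leq rd+r-1$.
\end{proof}

\end{document}
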